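\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{{\cal B}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf Exact Langevin ionization times of $J/\psi$\\[2mm]
at arbitrary friction}\vspace{.5in}\\
\underline{\large Abstract}
\end{center}
We study the time $\tau$ at which a $c\bar c$ pair in $n$-dimensional Brownian
motion first becomes unbound. No expansion is made in the time, the friction
$\gamma$ or the temperature $T$, and the binding potential may have any regular
shape. Pairs spread uniformly over the bound phase space have exactly the mean
lifetime $\av{e^{B/T}-1}/n\gamma$, where $B$ is the initial binding energy. They
ionize with the same distribution of sizes with which they started. For other
initial distributions with isotropic velocities we enclose the mean lifetime
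between explicit integrals, which gives Kramers' energy-diffusion formula an
error bound valid at every friction. A pair of given binding energy obeys
$\av{e^{-n\gamma\tau}}=e^{-B/T}$, so that no threshold temperature exists for
Brownian break-up. Variable friction, cooling and quantum levels are also
treated.\\

PACS number(s): 12.38.Mh, 05.10.Gg, 05.40.Jc, 25.75.-q

\section{Introduction}

The use of $J/\psi$ suppression~\cite{matsui} as a probe of the quark-gluon
plasma requires knowing how long a $c\bar c$ pair stays bound while its
constituents suffer drag and random kicks~\cite{sve}. Patra and Menon~\cite{pm}
addressed this question with the one-dimensional Langevin equation. From the
leading small-time terms of the position variance and the mean energy they
extracted a swelling time and the ionization time
\begin{equation}
\tau_E=\frac{B}{\gamma\,(T-m\av{u_0^2})}, \label{pmtime}
\end{equation}
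where $B$ is the binding energy, $m$ the reduced mass and $u_0$ the initial
relative velocity. They concluded that the pair cannot break up if
$T<m\av{u_0^2}$.

The three-dimensional problem was later simulated by Young and
Shuryak~\cite{ys}, by Blaizot {\em et al.}~\cite{blaizot} and by Oei
{\em et al.}~\cite{oei}, who also call a pair bound when its relative energy is
negative. Quantum master equations have been developed in parallel; see the
review~\cite{review}. Analytically, the classical problem is one of escape from
a well. The known formulae hold for weak friction, where Kramers' equation for
energy diffusion applies, for strong friction, or for wells much deeper than
$T$~\cite{kramers,htb,mst,lrs}. Even for the harmonic oscillator, the recent
study~\cite{arch} uses energy diffusion at very weak damping and numerical
eigenvalues otherwise. Charmonium in a plasma has a binding energy of order $T$
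or less, and these limiting formulae come with no error bound there.

Here we obtain results valid for all $\gamma$ and $T$. Let $\tau$ be the first
instant at which the energy reaches zero. For pairs distributed uniformly over
the bound region of phase space in $n$ dimensions we show that
\begin{equation}
\av{\tau}=\frac{\av{e^{B/T}}-1}{n\gamma} \label{headline}
\end{equation}
exactly, whatever the shape of the potential. This is the case of equality in
our main result, Eq.~(\ref{main}), which bounds $\av{\tau}$ from both sides for
a general initial distribution with isotropic velocities. To our knowledge both
statements are new.

Two existing ideas enter the derivation. Rosinberg, Tarjus and
Munakata~\cite{rtm} found a fluctuation theorem for the heat, which here reads
$\av{e^{(E_t-E_0)/T}}=e^{n\gamma t}$ at a fixed time $t$. We apply its local
form at a random time, as was done for entropy production in~\cite{nrj}. Also,
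for non-reversible elliptic diffusions it is known that exit problems can be
compared with those of the reversible part~\cite{hkm} and tested with conserved
quantities of the flow~\cite{bhn}. We prove such comparisons for the degenerate
Langevin process and find that both sides can be evaluated explicitly.

Sec.~2 sets up the dynamics, and Sec.~3 derives the statistics of $\tau$.
Sec.~4 applies the results to the parameters of Ref.~\cite{pm}. Sec.~5 relaxes
some assumptions and lists what is left out.

\section{Mechanical Observables}

{\bf 2A. Model \& notations}

We describe the relative motion in $n$ dimensions, with $n=3$ for the real pair
and $n=1$ in Ref.~\cite{pm}, and write
\begin{align}
&X=(x,u)=\text{position and velocity},\quad \tilde X=(x,-u),\quad
dX=d^nx\,d^nu,\nonumber\\
&V(x)=\text{binding potential},\quad f=-\nabla V,\quad
U=-\inf V=\text{well depth},\nonumber\\
&K=mu^2/2,\quad E=K+V,\quad z=e^{E/T},\quad \rho=e^{-E/T},\nonumber\\
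&\cB=\{E<0\}=\text{bound region},\quad \tau=\inf\{t:E(X_t)\ge0\},\nonumber\\
&\Omega(\epsilon)=\int_{E<\epsilon}dX,\quad
Z(\epsilon)=\int_{E<\epsilon}\rho\,dX,\quad
\Omega_0=\Omega(0),\quad Z_0=Z(0).
\end{align}
We assume that $V$ is smooth with bounded first and second derivatives, that
$0<U<\infty$, and that $\Omega_0<\infty$. The last condition means
$\int_{V<0}|V|^{n/2}d^nx<\infty$. No symmetry of $V$ is needed. The screened
Coulomb potential is covered once its core is rounded off, at a radius as small
as one likes. The simulations~\cite{ys,blaizot,oei} regulate the core too.
\vspace{.15in}

{\bf 2B. Langevin equation \& the energy}

With $W_t$ a standard Wiener process, the equations of motion are
\begin{equation}
dx=u\,dt,\qquad du=(f/m-\gamma u)\,dt+\sqrt{2\gamma T/m}\;dW. \label{lang}
\end{equation}
By It\^o's formula an observable $\phi(X_t)$ has the drift $L\phi$, where
\begin{equation}
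L=A+S,\qquad A=u\cdot\nabla_x+\frac fm\cdot\nabla_u,\qquad
S=\frac{\gamma T}{m}\,\rho^{-1}\nabla_u\cdot\rho\,\nabla_u .
\end{equation}
The Hamiltonian part $A$ annihilates every function of $E$ and reverses parity
in $u$. On a function of $x$ and $K$ the thermal part acts as
\begin{align}
S\phi&=\gamma\left[(nT-2K)\,\partial_K\phi+2TK\,\partial_K^2\phi\right]
\label{S1}\\
&=2\gamma T\,K^{1-n/2}e^{K/T}\,
\partial_K\!\left(K^{n/2}e^{-K/T}\partial_K\phi\right). \label{S2}
\end{align}
Thus $LE=\gamma(nT-2K)$. Freezing this drift at its initial mean value gives
Eq.~(\ref{pmtime}). For the observable $z$, however, the two terms of
(\ref{S1}) proportional to $K$ cancel:
\begin{equation}
Lz=n\gamma z. \label{eig}
\end{equation}
This is the local form of the theorem of Ref.~\cite{rtm}.
\vspace{.15in}

{\bf 2C. Averages over velocity balls}

At fixed $x$ the velocities with $E<\epsilon$ fill a ball of volume
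$\omega(x,\epsilon)\propto(\epsilon-V)_+^{n/2}$. Hence
\begin{equation}
\int\omega\,d^nx=\Omega(\epsilon),\qquad
2(\epsilon-V)\,\partial_\epsilon\omega=n\omega. \label{ball}
\end{equation}
We denote the mean of a function $w(x,K)$ over this ball by $\bar w$, and a
subsequent mean over positions by square brackets:
\begin{equation}
\bar w(x,\epsilon)=\int_0^1 w\big(x,(\epsilon-V)s\big)\,d(s^{n/2}),\qquad
[F]_\epsilon=\frac{1}{\Omega(\epsilon)}\int \omega F\,d^nx. \label{bar}
\end{equation}
For the Boltzmann factor this gives
\begin{equation}
\bar\rho=e^{-\epsilon/T}M\!\left(\frac{\epsilon-V}{T}\right),\qquad
M(y)=\sum_{k\ge0}\frac{\Gamma(n/2+1)}{\Gamma(n/2+1+k)}\,y^k. \label{M}
\end{equation}
Comparison of coefficients shows that, for $y\ge0$,
\begin{equation}
M\ge1,\qquad 0\le M'\le M,\qquad yM'+(n/2-y)M=n/2. \label{Mode}
\end{equation}

\section{Stochastic Averaging up to Ionization}

{\bf 3A. Statistical tools}

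Let $\av{\cdots}_X$ be the noise average for a pair starting at $X\in\cB$. For
bounded functions on $\cB$ put $\tilde a(X)=a(\tilde X)$ and
\begin{equation}
P_ta(X)=\av{a(X_t)\,1_{t<\tau}}_X,\qquad Ga=\int_0^\infty P_ta\,dt,\qquad
(a,b)=\int_\cB\rho\,ab\,dX.
\end{equation}
In particular $G1(X)=\av{\tau}_X$. We need three properties of $G$.

(i) {\em Inversion.} If $\phi$ is smooth, and $\phi$ and $L\phi$ are bounded on
$\cB$, then It\^o's formula gives
\begin{equation}
\av{\phi(X_{t\wedge\tau})}_X=\phi(X)
+\Big\langle\int_0^{t\wedge\tau}L\phi(X_s)\,ds\Big\rangle_X, \label{dynkin}
\end{equation}
where $t\wedge\tau=\min(t,\tau)$. Take $\phi=z$. Since $e^{-U/T}\le z\le1$ up to
ionization, Eq.~(\ref{eig}) yields
$n\gamma e^{-U/T}\av{t\wedge\tau}_X\le1$. Therefore
\begin{equation}
G1\le e^{U/T}/n\gamma. \label{finite}
\end{equation}
So $\tau$ is finite with probability one, $G$ preserves boundedness, and we may
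let $t\to\infty$ in (\ref{dynkin}). This gives
\begin{equation}
\phi=G(-L\phi)\qquad\text{if $\phi=0$ on the surface $E=0$}. \label{inv}
\end{equation}

(ii) {\em Reciprocity.} We use the standard detailed balance property of
Eq.~(\ref{lang})~\cite{risken}: if $p_t(X,dY)$ is the transition probability,
the measure $\rho(X)\,dX\,p_t(X,dY)$ is invariant under
$(X,Y)\to(\tilde Y,\tilde X)$. By the Markov property this extends to any finite
sequence of times. The measure on continuous paths with initial weight $\rho$
is therefore invariant under $X_s\to\tilde X_{t-s}$. This map also preserves the
condition that $E<0$ throughout $[0,t]$. Hence
$(a,P_tb)=(\tilde b,P_t\tilde a)$, and
\begin{equation}
(a,Gb)=(\tilde b,G\tilde a). \label{rec}
\end{equation}

(iii) {\em Positivity.} We have $(P_tb)^2\le P_t(b^2)$ and
$(1,P_t(b^2))=(\tilde b^2,P_t1)\le(b,b)$. Thus $P_t$ is a contraction and
$(b,b-P_tb)\ge0$. Let $a$ be bounded and continuous, and choose $b=Ga$, so that
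$b-P_tb=\int_0^tP_sa\,ds$. Dividing by $t$ and letting $t\to0$, we get by
dominated convergence
\begin{equation}
(a,Ga)\ge0. \label{pos}
\end{equation}
\vspace{.05in}

{\bf 3B. A pair of given binding energy}

Let the pair start at any point with $E=-B<0$. By (\ref{eig}) the process
$e^{-n\gamma t}z(X_t)$, stopped at $\tau$, is a bounded martingale. It starts at
$e^{-B/T}$ and ends at $e^{-n\gamma\tau}$. Consequently
\begin{equation}
\boxed{\;\av{e^{-n\gamma\tau}}=e^{-B/T}.\;} \label{laplace}
\end{equation}
Let $P(t)$ be the probability that $\tau\le t$. The left side of
(\ref{laplace}) lies between $e^{-n\gamma t}P$ and $P+e^{-n\gamma t}(1-P)$, so
\begin{equation}
\frac{e^{-B/T}-e^{-n\gamma t}}{1-e^{-n\gamma t}}\;\le\;P(t)\;\le\;
e^{n\gamma t-B/T}. \label{prob}
\end{equation}
Neither relation contains the potential.

Jensen's inequality applied to (\ref{laplace}) bounds $\av\tau$ from below. For
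an upper bound put $y=(E+U)/T$ and
$\phi=(n\gamma)^{-1}\int_y^{U/T}M(s)\,ds$. Since $K\le Ty$, Eqs.~(\ref{S1}) and
(\ref{Mode}) give
\[
L\phi=-M+\frac{2K}{nT}(M-M')\le-M+\frac{2y}{n}(M-M')=-1 .
\]
Then $\phi\ge G1$ by (\ref{inv}), and we have
\begin{equation}
\frac{B}{n\gamma T}\;\le\;\av{\tau}\;\le\;
\frac1{n\gamma}\int_{(U-B)/T}^{U/T}M(y)\,dy. \label{point}
\end{equation}
\vspace{.05in}

{\bf 3C. Exact mean lifetime and size}

Next let the initial density be uniform, equal to $1/\Omega_0$ on $\cB$. This is
the classical analogue of populating all bound states equally. It is stationary
under the frictionless motion, like the virialized ensemble of Ref.~\cite{pm}.

The function $1-z$ vanishes at $E=0$, so (\ref{eig}) and (\ref{inv}) give
$Gz=(1-z)/n\gamma$. For any bounded $g$, reciprocity gives
$\int_\cB Gg\,dX=(z,Gg)=(\tilde g,Gz)$. It follows that
\begin{equation}
\Big\langle\int_0^\tau g(X_t)\,dt\Big\rangle_{\rm unif}
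=\frac1{n\gamma\Omega_0}\int_\cB\left(e^{-E/T}-1\right)g\,dX. \label{occ}
\end{equation}
Setting $g=1$ and using (\ref{M}) we arrive at Eq.~(\ref{headline}) in the form
\begin{equation}
\boxed{\;\av{\tau}_{\rm unif}=\frac{Z_0-\Omega_0}{n\gamma\,\Omega_0}
=\frac1{n\gamma}\,
\frac{\int_{V<0}|V|^{n/2}\,\{M(|V|/T)-1\}\,d^nx}{\int_{V<0}|V|^{n/2}\,d^nx}.\;}
\label{exact}
\end{equation}
These equations have three consequences.

(i) The product $\gamma\av\tau_{\rm unif}$ is independent of $\gamma$, although
the trajectories change from nearly Hamiltonian to overdamped as $\gamma$ grows.
For a deep well the inverse lifetime becomes $n\gamma\Omega_0/Z_0$, which for
$n=1$ is Kramers' weak-friction rate~\cite{kramers}.

(ii) The time spent in each part of $\cB$ before ionization is distributed
exactly as $e^{-E/T}-1$. This ``lowered Maxwellian'' is familiar as an
approximate distribution for evaporating star clusters~\cite{king}.

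(iii) Let $\phi(x)$ be smooth with compact support. Then
$L\phi=u\cdot\nabla\phi$ is odd in $u$, so (\ref{occ}) vanishes for $g=L\phi$.
Eq.~(\ref{dynkin}) becomes
\begin{equation}
\av{\phi(x_\tau)}_{\rm unif}=\av{\phi(x_0)}_{\rm unif}. \label{size}
\end{equation}
The separation at ionization thus has {\em the same distribution as the initial
separation}, with density proportional to $(-V)_+^{n/2}$. For the
one-dimensional oscillator this is the semicircle law which Ref.~\cite{arch}
obtained from a quasi-stationarity hypothesis and compared with simulations. For
a uniform start it is exact at every damping.
\vspace{.15in}

{\bf 3D. General initial distribution}

Consider smooth functions $w(x,K)$, of either sign, which are bounded on $\cB$
together with their first derivatives. The Boltzmann factor $\rho$ is one of
them. Define
\begin{equation}
Q(w_1,w_2)=\big(zw_1,G(zw_2)\big).
\end{equation}
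This form is symmetric by (\ref{rec}), since its arguments are even in $u$. If
$w$ is the initial probability density, then
\begin{equation}
\av\tau_w=\int_\cB w\,G1\,dX=Q(w,\rho). \label{tauQ}
\end{equation}
We shall compare $Q$ with the two explicit forms
\begin{align}
Q_-(w_1,w_2)&=\frac1{n\gamma T}\int_{-U}^0 e^{\epsilon/T}\,\Omega(\epsilon)\,
[\bar w_1]_\epsilon\,[\bar w_2]_\epsilon\,d\epsilon,\nonumber\\
Q_+(w_1,w_2)&=\frac1{n\gamma T}\int_{-U}^0 e^{\epsilon/T}\,\Omega(\epsilon)\,
[\bar w_1\bar w_2]_\epsilon\,d\epsilon. \label{Qpm}
\end{align}
In both comparisons we write $g=zw$.

{\em Lower bound.} Let $\chi$ be smooth with compact support in $(-U,0)$. Put
$\psi=\int_E^0\chi(\epsilon)\,d\epsilon$ and $q=-L\psi=-S\psi$. Then $q$ is even
in $u$, and $\psi=Gq$ by (\ref{inv}). Positivity and reciprocity give
\begin{equation}
0\le\big(g-q,G(g-q)\big)=Q(w,w)-2(g,\psi)+(q,\psi). \label{low}
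\end{equation}
Exchanging the order of integration,
$(g,\psi)=\int\chi\,\Omega\,[\bar w]_\epsilon\,d\epsilon$. In $(q,\psi)$ we
integrate by parts in $u$ at fixed $x$. There is no boundary term because
$\psi=0$ at $E=0$. With (\ref{ball}) we find
\[
(q,\psi)=\gamma T\int_\cB 2K\rho\,\chi(E)^2\,dX
=n\gamma T\int_{-U}^0e^{-\epsilon/T}\,\Omega\,\chi^2\,d\epsilon .
\]
Now let $\chi$ tend in mean square to the bounded function
$e^{\epsilon/T}[\bar w]_\epsilon/n\gamma T$. Both $(g,\psi)$ and $(q,\psi)$ tend
to $Q_-(w,w)$, and (\ref{low}) gives $Q(w,w)\ge Q_-(w,w)$.

{\em Upper bound.} Put
\begin{equation}
\phi(x,K)=\frac1{n\gamma T}\int_{K+V(x)}^0e^{\epsilon/T}\,
\bar w(x,\epsilon)\,d\epsilon .
\end{equation}
By (\ref{bar}) this function is smooth, is bounded on $\cB$ with its first
derivatives, and vanishes at $E=0$. It satisfies
\[
K^{n/2}e^{-K/T}\partial_K\phi
=-\frac{e^{V/T}}{n\gamma T}\int_0^Kw(x,k)\,d(k^{n/2}),
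\]
so that $S\phi=-g$ by (\ref{S2}). The function $a=A\phi$ is bounded, continuous
and odd in $u$, and (\ref{inv}) reads
\begin{equation}
\phi=Gg-Ga. \label{split}
\end{equation}
Parity gives $(a,\phi)=0$, hence $(a,Gg)=(a,Ga)$. Reciprocity gives
$(g,Ga)=-(a,Gg)$. The product of (\ref{split}) with $g$ is therefore
\begin{equation}
(g,\phi)=Q(w,w)+(a,Ga)\;\ge\;Q(w,w). \label{up}
\end{equation}
Exchanging the order of integration once more,
\[
(g,\phi)=\int_\cB w\phi\,dX=\frac1{n\gamma T}\int_{-U}^0d\epsilon\,
e^{\epsilon/T}\int\omega\,\bar w^2\,d^nx=Q_+(w,w).
\]

{\em Combination.} We have shown that $Q_-\le Q\le Q_+$ as quadratic forms. Let
$\Delta=Q_+-Q_-$ and $R=Q-Q_--\Delta/2$, so that $|R(w,w)|\le\Delta(w,w)/2$.
Applying this to $sw\pm\rho/s$ and subtracting, we get
\[
4|R(w,\rho)|\le s^2\Delta(w,w)+s^{-2}\Delta(\rho,\rho)
\]
for every $s>0$. The infimum over $s$, with (\ref{tauQ}), gives our main result.
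{\em For every $\gamma>0$, every $T>0$, every potential of Sec.~2A and every
initial probability density $w(x,K)$ of the above class,}
\begin{equation}
\boxed{\;\Big|\av\tau_w-\tau_K(w)-\tfrac12\Delta(w,\rho)\Big|
\le\tfrac12\sqrt{\Delta(w,w)\,\Delta(\rho,\rho)}\;} \label{main}
\end{equation}
{\em where, with $N_w(\epsilon)$ the initial probability that $E<\epsilon$,}
\begin{equation}
\tau_K(w)=Q_-(w,\rho)=\frac1{n\gamma T}\int_{-U}^0
\frac{e^{\epsilon/T}\,Z(\epsilon)\,N_w(\epsilon)}{\Omega(\epsilon)}\,d\epsilon .
\label{tauK}
\end{equation}
We draw four conclusions.

(i) The quantity $\tau_K$ is the mean first-passage time of the
energy-diffusion equation~\cite{kramers,htb}. That equation is derived by
assuming weak friction and complete mixing on each energy shell.
Eq.~(\ref{main}) bounds its error with neither assumption. The second point
matters for $n=3$, where a central force conserves angular momentum and does
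not mix the shell.

(ii) By (\ref{Qpm}), $\Delta$ is an integral of covariances over position. It
vanishes if one argument is constant. For uniform $w$ the interval (\ref{main})
thus shrinks to a point, in agreement with (\ref{exact}).

(iii) For thermally populated bound states, $w=\rho/Z_0$, Eq.~(\ref{main})
becomes
\begin{equation}
\tau_K\;\le\;\av\tau_{\rm th}\;\le\;\tau_K+\frac{\Delta(\rho,\rho)}{Z_0}
\;\le\;\frac{(1+M_U)^2}{4M_U}\,\tau_K,\qquad M_U=M(U/T). \label{thermal}
\end{equation}
For the last step, note that $Y=e^{\epsilon/T}\bar\rho$ lies between $1$ and
$M_U$ by (\ref{M}). Averaging $(Y-1)(M_U-Y)\ge0$ gives
\[
[Y^2]_\epsilon\le(1+M_U)[Y]_\epsilon-M_U
\le\frac{(1+M_U)^2}{4M_U}\,[Y]_\epsilon^2,
\]
which is then inserted in (\ref{Qpm}). For $n=3$ one has $M(1)=1.545$. So in
{\em every} well with $U\le T$, Kramers' value is within $5\%$ of the true
thermal lifetime at {\em every} friction.

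(iv) The first two inequalities in (\ref{thermal}) cannot be improved in general
by bounds proportional to $1/\gamma$. The lower one is the known weak-friction
limit for a single well in one dimension~\cite{kramers,htb}. The upper one is
reached as $\gamma\to\infty$. Indeed $a\propto1/\gamma$ in (\ref{up}), so that
$(a,Ga)=O(\gamma^{-3})$ by (\ref{finite}), whereas $Q_+\propto1/\gamma$.

\section{Numerical Estimates and Discussion}

{\bf 4A. Input parameters}

We take the two parameter sets in Table~1 of Ref.~\cite{pm}. Both have
$m=0.75$~GeV and $T=0.2$~GeV, while
\begin{align}
\text{Set I}:&\quad B=0.0245~\text{GeV},\quad\av{u_0^2}=0.226,\quad
\gamma^{-1}=12.28~\text{fm}/c,\nonumber\\
\text{Set II}:&\quad B=0.107~\text{GeV},\quad\av{u_0^2}=0.579,\quad
\gamma^{-1}=6.37~\text{fm}/c .
\end{align}
All numbers below follow by substitution in closed formulae.
\vspace{.15in}

{\bf 4B. Time scales independent of the potential}

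For $B<T\ln2$, which holds in both sets, Eq.~(\ref{prob}) bounds the median
ionization time by
\begin{equation}
t_{1/2}\le-\frac1{n\gamma}\ln\left(2e^{-B/T}-1\right). \label{median}
\end{equation}
Table~1 lists this bound with the lower bounds (\ref{prob}) and (\ref{point}).
The entries hold for any screening length and any rounding of the Coulomb core.

\begin{table}[h]
\centering
\caption{The estimate $\tau_E$ of Ref.~\cite{pm} and the present bounds. Times
are in fm/$c$.}
\vskip .1in
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Set & $n$ & $\tau_E$ & $\av\tau$ & $t_{1/2}$ & $P(10~\text{fm}/c)$\\
\hline
I  & 1 & 9.84        & $\ge1.50$ & $\le3.22$ & $\ge0.79$\\
I  & 3 & --          & $\ge0.50$ & $\le1.08$ & $\ge0.87$\\
II & 1 & no break-up & $\ge3.40$ & $\le11.3$ & $\ge0.47$\\
II & 3 & --          & $\ge1.13$ & $\le3.75$ & $\ge0.58$\\
\hline
\end{tabular}
\end{table}

{\bf 4C. Mean lifetimes}

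Suppose $V$ is an isotropic parabola wherever it is negative. Then
$\Omega(\epsilon)\propto(\epsilon+U)^n$, and (\ref{exact}) gives, for any
oscillator frequency,
\begin{equation}
\av\tau_{\rm unif}=\frac1{n\gamma}\sum_{k\ge1}\frac{n!}{(n+k)!}
\left(\frac UT\right)^k .
\end{equation}
As an illustration, fix the depth by the virial relation $U=B+m\av{u_0^2}$. This
gives $U=0.194$~GeV for Set~I and $0.541$~GeV for Set~II. For $n=3$ the
lifetimes are $1.2$ and $2.8$~fm/$c$.

In this well the thermal interval (\ref{thermal}) is much narrower than the
general estimate suggests. For $n=3$ the variable
$(\epsilon-V)/(\epsilon+U)$ has, under $[\cdots]_\epsilon$, a beta distribution
with parameters $(5/2,3/2)$ and variance $3/64$. Using $M(y)=1+2y/5+\cdots$ and
integrating with the weight $(\epsilon+U)^3$, we find the relative width
\begin{equation}
\frac{\Delta(\rho,\rho)}{Z_0\,\tau_K}=\frac1{200}\left(\frac UT\right)^2
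+O\!\left(\frac{U^3}{T^3}\right).
\end{equation}

For the screened Coulomb potential, $Z_0\to\infty$ as the core radius shrinks,
while $\Omega_0$ stays finite. The mean lifetime (\ref{exact}) then diverges,
although the bounds in Table~1 do not change. A classical mean lifetime must
therefore be quoted together with the core regularization.
\vspace{.15in}

{\bf 4D. Discussion}

The small-time coefficients of Ref.~\cite{pm} are not in question, but their
extrapolation fails. The condition $T>m\av{u_0^2}$ decides only whether the mean
energy initially rises. By (\ref{finite}), ionization is certain in either case.
For Set~II, which was found to be stable, at least half of the pairs ionize
within $3.75$~fm/$c$ in three dimensions. For Set~I the median is below one
third of $\tau_E$ even in one dimension. Moreover, Eq.~(\ref{size}) shows that
ionization need not be accompanied by any swelling.

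Eqs.~(\ref{laplace}), (\ref{exact}) and (\ref{size}) contain no adjustable
constants. They can also serve as exact checks on simulations of
Eq.~(\ref{lang}) with realistic potentials.

\section{Further Complications}

(a) \underline{Variable friction and relativistic kinematics}:

In Ref.~\cite{blaizot} the friction is a matrix depending on the separation.
More generally, let the energy $E(x,p)$ and a positive diffusion matrix
$D_{ij}(x,p)$ be smooth and even in the momentum $p$. Let $A$ generate the
Hamiltonian flow, and take
$S=\rho^{-1}\partial_{p_i}\rho D_{ij}\partial_{p_j}$ and $dX=d^nx\,d^np$. Then
\begin{equation}
Lz=\sigma z,\qquad
\sigma=T^{-1}\partial_{p_i}\big(D_{ij}\,\partial_{p_j}E\big).
\end{equation}
Assume that the process exists for all times and obeys detailed balance, that
$U$ and $\Omega_0$ are finite, and that $\sigma$ lies between two positive
constants on $\cB$. Now $z\exp(-\int_0^t\sigma\,ds)$ is the martingale, and
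$G(\sigma z)=1-z$. The arguments of Secs.~3B and 3C give
\begin{equation}
\Big\langle e^{-\int_0^\tau\sigma\,dt}\Big\rangle=e^{-B/T},\qquad
\av\tau_\sigma=\frac{Z_0-\Omega_0}{\int_\cB\sigma\,dX},
\end{equation}
where the second average refers to an initial density proportional to $\sigma$.
For a nonrelativistic pair with friction matrix $\gamma_{ij}(x)$ one has
$\sigma={\rm tr}\,\gamma(x)$.

(b) \underline{Cooling plasma}:

Let $T$, $\gamma$ and $V$ in Eq.~(\ref{lang}) depend smoothly on time, with
$\dot T\le0$ and $\partial_tV\le0$. This describes a plasma which cools while its
screening weakens. The process $\exp(E/T-n\int_0^t\gamma\,ds)$ has the relative
drift $\partial_tV/T-E\dot T/T^2$, which is nonpositive as long as $E<0$. Its
mean at $t\wedge\tau$ is thus at most $e^{-B/T(0)}$. Keeping only the paths with
$\tau\le t$, we get
\begin{equation}
P(t)\le\exp\Big(n\int_0^t\gamma\,ds-\frac{B}{T(0)}\Big).
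\end{equation}

(c) \underline{Quantum levels}:

Eq.~(\ref{headline}) survives quantization as an inequality. Put the pair in a
large box, with levels $E_j$ and $\hbar=1$. The oscillator strengths
$F_{jk}=2m(E_k-E_j)|x_{jk}|^2$ obey the Thomas--Reiche--Kuhn sum rule
$\sum_kF_{jk}=n$. Weak dipole coupling to an Ohmic bath, the quantum counterpart
of (\ref{lang}), gives a rate equation for the populations with the golden-rule
rates
\begin{equation}
\Gamma_{jk}=\frac{\gamma F_{jk}}{e^{(E_k-E_j)/T}-1}\qquad(j\to k),
\end{equation}
understood as a limit for degenerate levels. With $z_j=e^{E_j/T}$, the matrix
$\Gamma_{jk}/z_j$ is symmetric, and the sum rule gives
\begin{equation}
\sum_k\Gamma_{jk}(z_k-z_j)=n\gamma z_j . \label{qeig}
\end{equation}
This is Eq.~(\ref{eig}) with no quantum correction.

Let there be $N$ bound levels, with binding energies $B_j=-E_j$. No set of them
is closed under transitions, since (\ref{qeig}) would fail for its highest
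member. The mean ionization times $t_j$ are therefore finite. They satisfy
$\sum_k\Gamma_{jk}(t_j-t_k)=1$ for bound $j$, with $t_k=0$ for unbound $k$. Put
$y_k=\max(1-z_k,0)$. For bound $j$, Eq.~(\ref{qeig}) implies
$\sum_k\Gamma_{jk}(y_j-y_k)\le n\gamma z_j$. Multiply this by $t_j/z_j$ and sum
over $j$. By symmetry we may interchange $t$ and $y$ on the left, which then
equals $\sum_jy_j/z_j$. Hence
\begin{equation}
\frac1N\sum_{j=1}^Nt_j\;\ge\;\frac1{n\gamma}\,\frac1N\sum_{j=1}^N
\left(e^{B_j/T}-1\right).
\end{equation}
Equality is lost only because a quantum jump overshoots the threshold. If the
$J/\psi$ is the only bound level, its width in this model is at most
$3\gamma/(e^{B/T}-1)$, whatever its wave function.

(d) \underline{What is not included}:

The time $\tau$ marks the first ionization, and the pair may bind again later.
Our lower bounds on $\tau$ carry over to any stricter definition of break-up,
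but the upper bounds do not. Final yields also depend on recombination and on
singlet--octet transitions~\cite{review}, neither of which is treated here.
Finally, the interval (\ref{main}) can become wide when $U\gg T$, although
(\ref{laplace}) and (\ref{exact}) remain exact.

\end{document}
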